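\documentclass[reqno]{amsart}
\usepackage{hyperref}
\usepackage{amssymb,amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\pp}[2]{\frac{\partial{#1}}{\partial{#2}}}
\newcommand{\av}[1]{\langle #1\rangle}

\numberwithin{equation}{section}

\title{Schur's lemma for the Ricci tensor of a Finsler metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If the Ricci tensor of the Berwald connection of a Finsler manifold of dimension at least three is
proportional to the fundamental tensor, then the factor is constant. Schur's lemma also holds for every
Einstein metric of isotropic $S$-curvature.
\end{abstract}

\maketitle

\section{Introduction}

The theory of Einstein manifolds begins with Schur's lemma. It says that a connected Riemannian manifold of
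dimension $n\geq 3$ with $\Ric_{ij}=(n-1)K(x)g_{ij}$ has constant $K$. The proof takes two traces of the second
Bianchi identity. For a Finsler metric only one of these traces commutes with the covariant derivative of the
Berwald connection, and the proof breaks down.

There are two Einstein conditions in Finsler geometry. A metric $F$ is called an \emph{Einstein metric} if its Ricci
curvature satisfies
\begin{equation}\label{eq:E1}
	\Ric=(n-1)K(x)F^2.
\end{equation}
One may also contract the full curvature tensor of the Berwald connection, just as in the Riemannian case.
This gives the \emph{Ricci tensor} $\Ric_{ij}=\frac12(R_i{}^m{}_{mj}+R_j{}^m{}_{mi})$ of Li and Shen \cite{LS1}, and the condition
\begin{equation}\label{eq:E2}
	\Ric_{ij}=(n-1)Kg_{ij}.
\end{equation}
The two conditions agree for Riemannian metrics. In general \eqref{eq:E2} is the stronger one. It holds for all
metrics of constant flag curvature. Bao and Robles \cite{BR} raised the following question for \eqref{eq:E1}, and it
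makes equal sense for \eqref{eq:E2}.

\emph{Must $K$ be constant when $n\geq 3$?}

Robles \cite{Robles} proved that the answer is yes for Randers metrics. Deng, Kert\'esz and Yan \cite{DKY} treated
Berwald metrics. Villase\~nor \cite{V} used the diffeomorphism invariance of two functionals to express $dK$ as an
integral over the indicatrix, and so obtained the lemma for weakly Landsberg metrics. For conic metrics, which are
defined only in some directions, the lemma is false \cite{conic}. The recent preprints \cite{sph,RR} concern
related questions. Their texts were not available to us, so we cannot compare results with them.

In this note we answer the question completely for condition \eqref{eq:E2}. All manifolds are connected, and all metrics
are smooth and strongly convex on the whole slit tangent bundle. Neither reversibility nor completeness is assumed.

\begin{theorem}\label{thm:main}
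Let $(M,F)$ be a Finsler manifold of dimension $n\geq3$. If $\Ric_{ij}=(n-1)Kg_{ij}$ for some function $K$ on
$TM\backslash\{0\}$, then $K$ is constant.
\end{theorem}

We do not settle the question for \eqref{eq:E1} in general, but we settle it for a new class of metrics. The $H$-curvature is
said to be \emph{almost vanishing} if $H_{ij}=\frac{n+1}{2}\theta F_{y^iy^j}$ for a one form $\theta=\theta_i(x)y^i$.
This is the case whenever the $S$-curvature or the mean Berwald curvature is isotropic.

\begin{theorem}\label{thm:H}
Let $F$ be an Einstein metric in dimension $n\geq3$ with almost vanishing $H$-curvature. Then $\theta=0$ and $K$ is
constant. In particular, an Einstein metric of isotropic $S$-curvature in dimension $n\geq3$ has constant
$S$-curvature and constant $K$.
\end{theorem}

Einstein Randers metrics have constant $S$-curvature \cite{BR}, and Berwald metrics have zero $S$-curvature, so
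both are covered. The restriction $n\geq 3$ is necessary, since every Riemannian surface satisfies \eqref{eq:E2}.

As in \cite{V}, we write $dK$ as an integral over the tangent space. Our formula comes from a pointwise identity,
in which the second trace of the Bianchi identity is replaced by a divergence along the indicatrix. The identity
holds for every Finsler metric. It gives a short proof of Schur's lemma for weakly Landsberg metrics, under a weaker
hypothesis (Theorem \ref{thm:formula}). It also gives a Schur type lemma for weakly Einstein metrics
(Theorem \ref{thm:weak}), and Hamilton's identity for gradient Ricci solitons of zero $S$-curvature
(Theorem \ref{thm:sol}).

Section \ref{sec:pre} fixes the notation and collects the standard formulas. In section \ref{sec:lem} we derive the
identity and integrate it over the unit ball. The theorems are proved in section \ref{sec:prf}.

\section{Preliminaries}
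\label{sec:pre}

Our references for this section are \cite{BCS,ShenBook,LS2}. Let $F$ be a Finsler metric on a manifold $M$ of dimension
$n\geq2$. We write $T_{\cdot k}$ for $\partial T/\partial y^k$, and put
\[
	g_{ij}=\tfrac12[F^2]_{\cdot i\cdot j},\qquad y_i=g_{ij}y^j=FF_{\cdot i},\qquad
	I_i=\tfrac12[\ln\det g]_{\cdot i}.
\]
Here $I_i$ is the \emph{mean Cartan tensor}. The spray coefficients $G^i$ determine
\[
	N^i_j=G^i{}_{\cdot j},\qquad \Gamma^i_{jk}=G^i{}_{\cdot j\cdot k},\qquad
	\delta_k=\pp{}{x^k}-N^m_k\pp{}{y^m}.
\]
The horizontal derivative $T_{|k}$ of the Berwald connection is formed with $\delta_k$ and $\Gamma^i_{jk}$. The
derivative along geodesics is $T_{|0}=T_{|k}y^k$. We have
\[
	y^i{}_{|k}=0,\qquad F_{|k}=0,\qquad F_{\cdot i|k}=0.
\]
Every term of $T_{|l\cdot k}-T_{\cdot k|l}$ contains a factor $\Gamma^i_{jl\cdot k}$, and
$\Gamma^i_{jl\cdot k}y^l=0$. Hence every tensor $T$ satisfies
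\begin{equation}\label{eq:comm}
	T_{|0\cdot k}=T_{\cdot k|0}+T_{|k}.
\end{equation}

The curvature tensors are
\[
	R^i{}_{kl}=\delta_kN^i_l-\delta_lN^i_k,\qquad R_j{}^i{}_{kl}=R^i{}_{kl\cdot j},\qquad
	R^i{}_k=R^i{}_{kl}y^l,\qquad \Ric=R^m{}_m.
\]
They satisfy the Bianchi identities
\begin{gather}
	3R^i{}_{kl}=R^i{}_{k\cdot l}-R^i{}_{l\cdot k},\label{eq:B1}\\
	R^i{}_{jk|l}+R^i{}_{kl|j}+R^i{}_{lj|k}=0.\label{eq:B2}
\end{gather}
For a scalar function $\varphi$ on $TM\backslash\{0\}$, the Ricci identity reads
\begin{equation}\label{eq:Ricci}
	\varphi_{|k|l}-\varphi_{|l|k}=\varphi_{\cdot m}R^m{}_{kl}.
\end{equation}
Taking $\varphi=F$, and then differentiating along geodesics, we find
\begin{equation}\label{eq:tan}
	F_{\cdot m}R^m{}_{kl}=0,\qquad F_{\cdot m}R^m{}_k=0,\qquad F_{\cdot m}R^m{}_{k|0}=0.
\end{equation}

Let $B_x=\{y\in T_xM: F(x,y)\leq1\}$, and let $v(x)=\int_{B_x}dy$ be its volume in local coordinates. The
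\emph{$S$-curvature} always refers to the Busemann--Hausdorff measure, so
\[
	S=N^m_m+y^k[\ln v]_{x^k}.
\]
The \emph{mean Berwald curvature}, the \emph{$H$-curvature} and the \emph{mean Landsberg curvature} are
\[
	E_{ij}=\tfrac12S_{\cdot i\cdot j},\qquad H_{ij}=E_{ij|0},\qquad J_i=I_{i|0}.
\]
The metric is \emph{weakly Landsberg} if $J_i=0$. We call $S$ \emph{isotropic} if $S=(n+1)c(x)F$, and \emph{constant} if
$c$ is constant. We call $E$ isotropic if $E_{ij}=\frac{n+1}2c(x)F_{\cdot i\cdot j}$. By \eqref{eq:comm},
$F_{\cdot i\cdot j|0}=0$. Thus in either isotropic case $H$ is almost vanishing, with $\theta=dc$.

The \emph{$\chi$-curvature} has three known expressions (see \cite{Shen13,LS2}):
\begin{equation}\label{eq:chi}
	\chi_k=\tfrac12(S_{\cdot k|0}-S_{|k})=-\tfrac16(2R^m{}_{k\cdot m}+\Ric_{\cdot k})
	=\tfrac12(J_{k|0}+I_mR^m{}_k).
\end{equation}
The second expression and \eqref{eq:B1} give
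\begin{equation}\label{eq:traces}
	R^m{}_{k\cdot m}=-\tfrac12\Ric_{\cdot k}-3\chi_k,\qquad
	R^m{}_{mk}=\tfrac12\Ric_{\cdot k}+\chi_k.
\end{equation}
From the first expression with \eqref{eq:comm}, and from the second with \eqref{eq:B1}, we get respectively
\begin{equation}\label{eq:dchi}
	\chi_{k\cdot l}+\chi_{l\cdot k}=2H_{kl},\qquad \chi_{k\cdot l}-\chi_{l\cdot k}=-R^m{}_{kl\cdot m}.
\end{equation}
Differentiating the second equation of \eqref{eq:traces} in $y$ and symmetrizing yields the formula of \cite{LS1},
\begin{equation}\label{eq:Ricij}
	\Ric_{ij}=\tfrac12\Ric_{\cdot i\cdot j}+H_{ij}.
\end{equation}

We close this section with a notation. For a function $c$ on $M$, write $c_j=c_{x^j}$, $c_0=c_jy^j$,
$c_{0j}=[c_0]_{|j}$ and $c_{00}=c_{0j}y^j$. By \eqref{eq:Ricci} and \eqref{eq:comm},
\begin{equation}\label{eq:c}
	[c_j]_{|0}=c_{0j},\qquad [c_{00}]_{\cdot j}=2c_{0j}.
\end{equation}

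\section{Some lemmas}
\label{sec:lem}

Everything rests on the following form of the Bianchi identity.

\begin{lemma}\label{lem:key}
Every Finsler metric satisfies
\begin{equation}\label{eq:key}
	\Ric_{|j}-\Ric_{\cdot j|0}-4\chi_{j|0}=R^i{}_{j|0\cdot i}.
\end{equation}
\end{lemma}
\begin{proof}
Contract $i$ with $l$ in \eqref{eq:B2} and multiply by $y^k$. Since $R^m{}_{mk}y^k=\Ric$, we obtain
\[
	R^i{}_{j|i}=\Ric_{|j}-R^m{}_{mj|0}.
\]
On the other hand, \eqref{eq:comm} gives $R^i{}_{j|0\cdot i}=R^i{}_{j\cdot i|0}+R^i{}_{j|i}$. Therefore
\[
	R^i{}_{j|0\cdot i}=\Ric_{|j}+\big(R^m{}_{j\cdot m}-R^m{}_{mj}\big)_{|0}.
\]
By \eqref{eq:traces}, the expression in parentheses equals $-\Ric_{\cdot j}-4\chi_j$.
\end{proof}

According to \eqref{eq:tan}, the right side of \eqref{eq:key} is the divergence of a vector field tangent to the
indicatrix. To remove it, we introduce two averages on each tangent space,
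\[
	\av{\varphi}=\frac{\int_{B_x}\varphi\,dy}{\int_{B_x}dy},\qquad
	\av{\varphi}_*=\frac{\int_{B_x}\varphi\det g\,dy}{\int_{B_x}\det g\,dy}.
\]
Tensors are averaged componentwise, and the result is a tensor on $M$. If $\varphi$ is positively homogeneous of
degree $e>-n$, integration along rays shows that
\begin{equation}\label{eq:rays}
	\av{F\varphi}=\frac{n+e}{n+e+1}\av{\varphi}.
\end{equation}

\begin{lemma}\label{lem:div}
Let $V^i$ be a smooth vector field on $T_xM\backslash\{0\}$, positively homogeneous of degree $d\geq0$. Then
\begin{equation}\label{eq:div}
	\av{V^i{}_{\cdot i}}=(n+d)\av{V^iF_{\cdot i}}.
\end{equation}
In particular, if $V^iF_{\cdot i}=0$, then $\av{V^i{}_{\cdot i}}=0$ and $\av{V^i{}_{\cdot i}+2I_iV^i}_*=0$. Moreover,
\begin{gather}
	\av{F_{\cdot j}}=\av{y_j}=0,\qquad \av{y^iF_{\cdot j}}=\frac{\delta^i_j}{n+1},\qquad
	\av{F}=\frac{n}{n+1},\label{eq:m1}\\
	\av{y^iy_j}=\av{y^iy_j}_*=\frac{\delta^i_j}{n+2},\qquad \av{F^2}=\av{F^2}_*=\frac{n}{n+2}.\label{eq:m2}
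\end{gather}
\end{lemma}
\begin{proof}
The field $(1-F)V$ vanishes on $\partial B_x$, and it is bounded near the origin. The divergence theorem gives
$\av{(1-F)V^i{}_{\cdot i}}=\av{V^iF_{\cdot i}}$. By \eqref{eq:rays} with $e=d-1$, the left side is
$\av{V^i{}_{\cdot i}}/(n+d)$. This proves \eqref{eq:div}. The assertion about $\av{\cdot}_*$ follows on replacing
$V$ by $(\det g)V$.

Now apply \eqref{eq:div} to the fields $\partial/\partial y^j$ and $y^i\,\partial/\partial y^j$. We get
$\av{F_{\cdot j}}=0$ and $\av{y^iF_{\cdot j}}=\delta^i_j/(n+1)$. The other formulas for $\av{\cdot}$ follow from
\eqref{eq:rays} and by taking traces.

Finally, the Legendre map $y\mapsto p$, $p_j=y_j$, has Jacobian $\det g$. It carries $B_x$ onto the unit ball of the
dual norm $F^*$, and its inverse is $y^i=F^*\,\partial F^*/\partial p_i$. So the formulas for $\av{\cdot}_*$ are
those for $\av{\cdot}$, applied to $F^*$.
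\end{proof}

\begin{lemma}\label{lem:bianchi}
Every Finsler metric satisfies
\begin{align}
	\av{\Ric_{|j}-\Ric_{\cdot j|0}}&=4\av{\chi_{j|0}},\label{eq:A1}\\
	\av{\Ric_{|j}-\Ric_{\cdot j|0}}_*&=2\av{J_{j|0|0}+J_mR^m{}_j}_*,\label{eq:A2}\\
	\av{\Ric_{\cdot j}}&=-6\av{\chi_j}.\label{eq:A3}
\end{align}
\end{lemma}
\begin{proof}
Fix $j$. By \eqref{eq:tan}, the fields $R^i{}_{j|0}$ and $R^i{}_j$ are tangent to the level sets of $F$, so
Lemma \ref{lem:div} applies to both. Averaging \eqref{eq:key} gives \eqref{eq:A1}, and averaging the first equation of
\eqref{eq:traces} gives \eqref{eq:A3}. Next, the last expression in \eqref{eq:chi} shows that
\[
	4\chi_{j|0}=2\big(J_{j|0|0}+J_mR^m{}_j\big)+2I_mR^m{}_{j|0}.
\]
Substitute this into \eqref{eq:key}. Since $\av{R^i{}_{j|0\cdot i}+2I_iR^i{}_{j|0}}_*=0$, we arrive at \eqref{eq:A2}.
\end{proof}

The next lemma recovers $\chi$ from $H$. The case $\theta=0$ of its first part is stated in \cite{LS2}.

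\begin{lemma}\label{lem:H}
Suppose $H_{ij}=\frac{n+1}2\theta F_{\cdot i\cdot j}$ for a one form $\theta$. Then
\begin{equation}\label{eq:chitheta}
	\chi_j=\frac{n+1}2\big(\theta F_{\cdot j}-\theta_jF\big).
\end{equation}
If in addition $\Ric=(n-1)(3\eta F+\sigma F^2)$ for a one form $\eta$ and a function $\sigma$ on $M$, then $\eta=\theta$.
\end{lemma}
\begin{proof}
Fix $x$, and let $a_j$ be the left side of \eqref{eq:chitheta} minus the right side. By \eqref{eq:dchi},
\[
	a_{k\cdot l}+a_{l\cdot k}=0,\qquad
	a_{k\cdot l}-a_{l\cdot k}=-R^m{}_{kl\cdot m}-(n+1)(\theta_lF_{\cdot k}-\theta_kF_{\cdot l}).
\]
The first equation says that $a_{k\cdot l\cdot m}$ is skew in $k,l$. It is also symmetric in $l,m$, so it is zero.
As $T_xM\backslash\{0\}$ is connected, $a_{k\cdot l}$ is a constant skew matrix. The right side of the second
equation has zero average, by \eqref{eq:tan} and Lemma \ref{lem:div}. Hence $a_{k\cdot l}=0$, and
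$a_k=a_{k\cdot l}y^l=0$ by homogeneity.

For the second part, \eqref{eq:m1} gives
\begin{align*}
	\av{\Ric_{\cdot j}}&=(n-1)\av{3\eta_jF+3\eta F_{\cdot j}+2\sigma y_j}=3(n-1)\eta_j,\\
	-6\av{\chi_j}&=-3(n+1)\av{\theta F_{\cdot j}-\theta_jF}=3(n-1)\theta_j.
\end{align*}
These are equal by \eqref{eq:A3}.
\end{proof}

We shall also need to differentiate an average in $x$.

\begin{lemma}\label{lem:dx}
If $\varphi$ is a smooth scalar function on $TM\backslash\{0\}$, positively homogeneous of nonnegative degree, then
\[
	\pp{}{x^j}\av{\varphi}=\av{\varphi_{|j}-S_{\cdot j}\varphi}.
\]
\end{lemma}
\begin{proof}
Since $\delta_jF=0$, the flow of $\delta_j$ carries unit balls to unit balls. Its divergence with respect to $dy$ is
$-\Gamma^m_{mj}$. Thus
\[
	\pp{}{x^j}\int_{B_x}\varphi\,dy=\int_{B_x}\big(\varphi_{|j}-\Gamma^m_{mj}\varphi\big)\,dy.
\]
Now differentiate the quotient by $v$, and use $S_{\cdot j}=\Gamma^m_{mj}+[\ln v]_{x^j}$.
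\end{proof}

\section{Proof of the main theorems}
\label{sec:prf}

We begin with two formulas for $dK$. The second one contains Villase\~nor's theorem \cite{V} on weakly Landsberg metrics.

\begin{theorem}\label{thm:formula}
If $\Ric=(n-1)K(x)F^2$, then
\begin{equation}\label{eq:dK}
	\frac{(n-1)(n-2)}{n+2}K_j=4\av{\chi_{j|0}}=2\av{J_{j|0|0}+J_mR^m{}_j}_*.
\end{equation}
Consequently, if $n\geq3$, then $K$ is constant provided that $\chi_{j|0}=0$, or that $J$ satisfies the Jacobi equation
$J_{j|0|0}+J_mR^m{}_j=0$.
\end{theorem}
\begin{proof}
We have $\Ric_{|j}=(n-1)K_jF^2$ and $\Ric_{\cdot j}=2(n-1)Ky_j$. Since $y_{j|0}=0$,
\[
	\Ric_{|j}-\Ric_{\cdot j|0}=(n-1)\big(K_jF^2-2K_iy^iy_j\big).
\]
By \eqref{eq:m2}, both averages of the right side equal $\frac{(n-1)(n-2)}{n+2}K_j$. Now use \eqref{eq:A1} and
\eqref{eq:A2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H}]
Apply Lemma \ref{lem:H} with $\eta=0$ and $\sigma=K$. It gives $\theta=0$, and then $\chi=0$. So $K$ is constant by
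Theorem \ref{thm:formula}. If $S=(n+1)cF$, then $dc=\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By homogeneity $E_{ij}y^j=0$, so $H_{ij}y^j=0$. Contract \eqref{eq:E2} with $y^j$ and then with $y^i$. In view of
\eqref{eq:Ricij}, we get
\[
	\tfrac12\Ric_{\cdot i}=(n-1)Ky_i,\qquad \Ric=(n-1)KF^2.
\]
Differentiating the second equation and comparing with the first, we find $K_{\cdot i}=0$. Thus $K=K(x)$, and $F$ is an
Einstein metric. Then $\frac12\Ric_{\cdot i\cdot j}=(n-1)Kg_{ij}$, and \eqref{eq:Ricij} forces $H_{ij}=0$.
Theorem \ref{thm:H} completes the proof.
\end{proof}

The lemma also holds for the unsymmetrized trace $R_j{}^m{}_{ml}$, with any of the Berwald, Chern and Cartan
connections. All three satisfy $y^jR_j{}^m{}_{ml}=R^m{}_{ml}$. So the equation $R_j{}^m{}_{ml}=(n-1)K(x)g_{jl}$ gives
$R^m{}_{ml}=(n-1)Ky_l$. This implies \eqref{eq:E1}, and $\chi=0$ by \eqref{eq:traces}.

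We turn to \emph{weakly Einstein metrics}, that is, those with $\Ric=(n-1)(3\eta F+\sigma F^2)$ as in Lemma \ref{lem:H}.
Here $\sigma$ need not be constant, and the correction involves the centroid $W^i=\av{y^i}$ of the unit ball. For a Randers
metric, $W$ is the wind of the navigation data, and the formula below is due to Cheng and Shen \cite{ChengShen}.
For metrics of scalar flag curvature, the relation $\eta=dc$ is due to Chen, Mo and Shen \cite{CMS}.

\begin{theorem}\label{thm:weak}
Let $F$ be a weakly Einstein metric in dimension $n\geq3$ with $S=(n+1)c(x)F$. Then $\eta=dc$, and
\[
	\sigma+c^2+2W(c)=\text{constant}.
\]
\end{theorem}
\begin{proof}
By Lemma \ref{lem:H}, $\eta=c_0$ and $\chi_j=\frac{n+1}2(c_0F_{\cdot j}-c_jF)$. Using \eqref{eq:c}, we compute
\begin{align*}
	\Ric_{|j}&=(n-1)\big(3c_{0j}F+\sigma_jF^2\big),\\
	\Ric_{\cdot j|0}&=(n-1)\big(3c_{0j}F+3c_{00}F_{\cdot j}+2\sigma_0y_j\big),\\
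	4\chi_{j|0}&=2(n+1)\big(c_{00}F_{\cdot j}-c_{0j}F\big).
\end{align*}
So \eqref{eq:A1} becomes
\[
	\frac{(n-1)(n-2)}{n+2}\sigma_j-(5n-1)\av{c_{00}F_{\cdot j}}+2(n+1)\av{c_{0j}F}=0.
\]
Applying \eqref{eq:div} to $c_{00}\,\partial/\partial y^j$, and \eqref{eq:rays} to $c_{0j}$, we have
\[
	\av{c_{00}F_{\cdot j}}=\frac{2}{n+2}\av{c_{0j}},\qquad \av{c_{0j}F}=\frac{n+1}{n+2}\av{c_{0j}}.
\]
Since $(n+1)^2-(5n-1)=(n-1)(n-2)$, it follows that $\sigma_j+2\av{c_{0j}}=0$. Finally $W(c)=\av{c_0}$, so
Lemma \ref{lem:dx} and \eqref{eq:m1} give
\[
	[W(c)]_{x^j}=\av{c_{0j}}-(n+1)c\av{c_0F_{\cdot j}}=\av{c_{0j}}-cc_j.
\]
Hence $\sigma+c^2+2W(c)$ has zero differential.
\end{proof}

Our last application is to solitons. If $S=0$, the weighted Ricci curvature $\Ric_\infty$ of Ohta \cite{Ohta}, taken for
$e^{-f}$ times the Busemann--Hausdorff measure, is $\Ric+f_{00}$. A \emph{gradient Ricci soliton} is then a solution of
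\begin{equation}\label{eq:sol}
	\Ric+f_{00}=\lambda F^2
\end{equation}
with $\lambda$ constant. Put
\[
	\Delta f=(n+2)\av{f_{00}},\qquad |df|^2=(n+2)\av{f_0^2}.
\]
In the Riemannian case these are the usual Laplacian and norm, and the next theorem is due to Hamilton
\cite{Hamilton} and Ivey \cite{Ivey}. The last step of the proof is the usual maximum principle argument.

\begin{theorem}\label{thm:sol}
Suppose $S=0$ and \eqref{eq:sol} holds. Then $\Delta f-|df|^2+2\lambda f$ is constant. If $M$ is closed and
$\lambda\leq0$, then $f$ is constant and $F$ is an Einstein metric.
\end{theorem}
\begin{proof}
By \eqref{eq:c} we have $\Ric_{\cdot j}=2\lambda y_j-2f_{0j}$. The Ricci identity \eqref{eq:Ricci} for $f_0$ gives
$f_{0j|0}=f_{00|j}+f_mR^m{}_j$. Therefore
\[
	\Ric_{|j}-\Ric_{\cdot j|0}=-f_{00|j}+2f_{0j|0}=f_{00|j}+2f_mR^m{}_j.
\]
Since $\chi=0$, the average of this expression vanishes by \eqref{eq:A1}. Apply Lemma \ref{lem:div} to the tangent field
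$f_0R^m{}_j$, and use \eqref{eq:traces} and \eqref{eq:m2}. We get
\[
	2\av{f_mR^m{}_j}=-2\av{f_0R^m{}_{j\cdot m}}=\av{f_0\Ric_{\cdot j}}
	=\frac{2\lambda}{n+2}f_j-\av{[f_0^2]_{|j}}.
\]
By Lemma \ref{lem:dx}, averaging commutes with differentiation when $S=0$. Thus
$\Delta f-|df|^2+2\lambda f$ equals a constant $C$.

In coordinates,
\[
	\Delta f=(n+2)\big(\av{y^iy^j}f_{x^ix^j}-2\av{G^i}f_{x^i}\big),
\]
so $\Delta$ is a linear elliptic operator with no term of order zero. Let $M$ be closed. Evaluating at a maximum and at a
minimum of $f$, we find $2\lambda\max f\geq C\geq2\lambda\min f$. If $\lambda<0$, this makes $f$ constant. If $\lambda=0$,
it gives $C=0$, so that $\Delta e^{-f}=-e^{-f}(\Delta f-|df|^2)=0$. Then $f$ is constant by the strong maximum principle.
\end{proof}

The proofs use the whole indicatrix, so they do not extend to the conic metrics of \cite{conic}. For a general Einstein
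metric, \eqref{eq:dK} shows that $\av{\chi_{j|0}}$ is the exact obstruction to Schur's lemma. The argument given here
does not show that this obstruction vanishes under \eqref{eq:E1} alone.

\end{document}
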